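\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\calclayout
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{defn}{Definition}[section]
\newtheorem{quest}{Question}[section]
\def\rr{{\mathbb R}}
\def\DD{{\mathbb D}}
\def\TT{{\mathbb T}}
\def\boz{{\Omega}}
\def\fz{\infty}
\def\cL{{\mathcal L}}
\def\cW{{\mathcal W}}
\def\cR{{\mathcal R}}
\def\Ex{{\mathbb E}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\title[Planar Sobolev $(p,q)$-extension domains]{A geometric characterization of simply connected planar Sobolev $(p,q)$-extension domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $1<q<p<\fz$. We prove that a Jordan domain $\boz\subset\rr^2$ admits a bounded extension operator from $L^{1,p}(\boz)$ to $L^{1,q}(\rr^2)$ if and only if $|\partial\boz|=0$ and an explicit series converges. The series involves only harmonic measures of boundary arcs and distances to the boundary. A version of the criterion holds for every bounded simply connected domain. If $q\geq2$ or $p<2q/(2-q)$, it also characterizes extension from $W^{1,p}(\boz)$ to $W^{1,q}(\rr^2)$.
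\end{abstract}

\maketitle

\section{Introduction}

Let $1\leq q\leq p<\fz$. A bounded domain $\boz\subset\rr^2$ is called a Sobolev $(p,q)$-extension domain if there is a bounded, possibly non-linear, extension operator from $W^{1,p}(\boz)$ to $W^{1,q}(\rr^2)$. We write $L^{1,p}(\boz)$ for the space of locally integrable functions with gradient in $L^p(\boz)$. Let $e_{p,q}(\boz)\in(0,\fz]$ be the infimum of the constants $C$ such that every $u\in L^{1,p}(\boz)$ has an extension $F\in L^{1,q}(\rr^2)$ with
$$\|\nabla F\|_{L^q(\rr^2)}\leq C\|\nabla u\|_{L^p(\boz)}.$$
If $e_{p,q}(\boz)<\fz$, we call $\boz$ a homogeneous $(p,q)$-extension domain. Such a domain is a Sobolev $(p,q)$-extension domain, and the converse holds when $p<q^*$; see \cite{KMZ}. Here $q^*=2q/(2-q)$ for $q<2$ and $q^*=\fz$ for $q\geq2$. We denote by $p'$ and $q'$ the conjugate exponents, and we set $1/r=1/q-1/p$.

For $q=p$, the bounded simply connected extension domains are known. They are the quasidisks when $p=2$ \cite{VGL,J}. When $p>2$, they were described by Shvartsman \cite{S} through the integrals of $\dist(\cdot,\partial\boz)^{1-p'}$ over curves in $\boz$. When $1<p<2$, Koskela, Rajala and Zhang \cite{KRZ1} described them through the integrals of $\dist(\cdot,\partial\boz)^{1-p}$ over curves in the complement. For $p=1$ see \cite{KRZ2}.

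For $q<p$, sharp results are available for model domains such as cusps \cite{MP}. In general there are necessary conditions. Koskela, Ukhlov and Zhu \cite{KUZ} proved a capacitory estimate and deduced that $|\partial\boz|=0$ for each planar Sobolev $(p,q)$-extension domain; see also \cite{KM}. They pointed out that a geometric criterion was missing already for planar Jordan domains. The purpose of this paper is to give one.

Let $\boz$ be a Jordan domain with boundary $\Gamma$, and set $\boz^*=\rr^2\setminus\overline\boz$. Choose a conformal map $\varphi^*:\{|\zeta|>1\}\to\boz^*$ that fixes $\fz$. Let $\varphi:\DD\to\boz$ be the conformal map that agrees with $\varphi^*$ at the three cube roots of unity. The harmonic measures $\omega$ and $\omega^*$ on $\Gamma$ are the images of normalized arc length under $\varphi$ and $\varphi^*$.

The three chosen points cut $\Gamma$ into three half-open arcs, which we call the \emph{thirds}. These arcs, together with the arcs obtained by repeatedly bisecting them with respect to $\omega$, are the \emph{inner cells} $I$. Bisection with respect to $\omega^*$ gives the \emph{outer cells} $J$. The \emph{size} of a cell is $s(I)=\omega(I)$ or $s(J)=\omega^*(J)$. Given a cell $X$, we let $\lambda X$ be the half-open arc with the same midpoint and $\lambda$ times the measure. Here we use $\omega$ if $X$ is inner and $\omega^*$ if $X$ is outer, and $\lambda X=\Gamma$ if $\lambda s(X)\geq1$. If $\varphi(e^{i\theta})$ and $\varphi^*(e^{i\vartheta})$ are the midpoints of $I$ and $J$, we put
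$$z_I=\varphi\big((1-s(I))e^{i\theta}\big),\qquad z_J=\varphi^*\big((1+s(J))e^{i\vartheta}\big),\qquad \ell_X=\dist(z_X,\Gamma).$$
Thus the cells correspond to the Whitney squares on the two sides of $\Gamma$, and $\ell_X$ is comparable to the side length of the square.

\begin{defn}\label{de:link}
An inner cell $I$ and an outer cell $J$ are \emph{linked}, written $I\sim J$ or $J\sim I$, if $J\subset25I$ and $I\subset25J$.
\end{defn}

On a quasicircle, each cell is linked with boundedly many others. At an outward cusp, one outer cell is linked with a long chain of inner cells. At an inward cusp the roles are reversed.

We give each link a direction. Fix $M=2^{14}$. Let $\cL_{-1}$ consist of the outer cells, and $\cL_0$ of the inner cells, of size at least $1/M$. For $k\geq0$, define
\begin{equation}\label{eq:layers}
\cL_{k+1}=\{Y\text{ of the type opposite to that of }\cL_k:\ 100X\subset MY\text{ for some }X\in\cL_k\}.
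\end{equation}
Let $N(X)$ be the least $k\geq0$ with $X\in\cL_k$. This number is finite by Lemma \ref{lem:layers} below. It is even for inner cells and odd for outer cells. We write $X\to Y$ if $X\sim Y$ and $N(X)<N(Y)$. These notions do not depend on $p$ or $q$. The exponents enter through the weights
$$m(I)=\ell_I^{2-p'},\qquad m(J)=\ell_J^{2-q},\qquad \mu(Y)=\sum_{X:\,X\to Y}m(X).$$
For $1<q<p<\fz$, we set
\begin{multline}\label{eq:W}
\cW_{p,q}(\boz)=\sum_Jm(J)\Big(\sum_{I:\,J\to I}m(I)\,\mu(I)^{p'-1}\Big)^{r/p'}\\
+\sum_Im(I)\Big(\sum_{J:\,I\to J}m(J)\,\mu(J)^{q-1}\Big)^{r/q}.
\end{multline}

We write $A\approx B$ if the ratio is bounded above and below by positive constants that depend only on $p$ and $q$. The following theorem is our main result.

\begin{thm}\label{thm:main}
Let $1<q<p<\fz$. A Jordan domain $\boz\subset\rr^2$ is a homogeneous $(p,q)$-extension domain if and only if $|\partial\boz|=0$ and $\cW_{p,q}(\boz)<\fz$. In this case
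$$e_{p,q}(\boz)^r\approx|\boz|+\cW_{p,q}(\boz).$$
\end{thm}

The series \eqref{eq:W} evaluates the best constant in an inequality of Hardy type. Let $H_{p,q}(\boz)\in[0,\fz]$ be the least $H$ for which
\begin{equation}\label{eq:hardy}
\Big(\sum_J\ell_J^{2-q}\Big(\sum_{I:\,I\sim J}a_I\Big)^q\Big)^{1/q}\leq H\Big(\sum_I\ell_I^{2-p}a_I^p\Big)^{1/p}
\end{equation}
holds for all $a_I\geq0$. In this form the criterion also covers $q=p$, so the three cases $p<2$, $p=2$ and $p>2$ above are governed by one condition.

\begin{thm}\label{thm:hardy}
Let $1<q\leq p<\fz$. A Jordan domain $\boz\subset\rr^2$ is a homogeneous $(p,q)$-extension domain if and only if $|\partial\boz|=0$ and $H_{p,q}(\boz)<\fz$. In this case
$$e_{p,q}(\boz)\approx|\boz|^{1/r}+H_{p,q}(\boz),$$
and this bound is realized by a linear operator that does not depend on $p$ or $q$.
\end{thm}

An extension domain need not be Jordan when $q<2$. The constants above are independent of the domain, and this allows us to pass to the general case.

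\begin{thm}\label{thm:simply}
Let $\boz\subset\rr^2$ be a bounded simply connected domain. Let $f:\DD\to\boz$ be conformal and set $\boz_t=f(t\DD)$. If $1<q<p<\fz$, then $\boz$ is a homogeneous $(p,q)$-extension domain if and only if
$$\liminf_{t\to1^-}\cW_{p,q}(\boz_t)<\fz.$$
The same holds for $1<q\leq p<\fz$ with $H_{p,q}$ in place of $\cW_{p,q}$. A single linear operator extends $L^{1,p}(\boz)$ boundedly into $L^{1,q}(\rr^2)$ for all the pairs that satisfy this condition.
\end{thm}

Question 8.1 of \cite{KUZ} asks for conditions that guarantee a linear extension operator from $W^{1,p}(\boz)$ to $W^{1,q}(\rr^2)$. For simply connected domains we obtain a necessary and sufficient condition.

\begin{cor}\label{cor:sob}
Let $1<q<p<q^*$, and let $\boz$ and $\boz_t$ be as in Theorem \ref{thm:simply}. The following are equivalent.
\begin{enumerate}
\item $\boz$ is a Sobolev $(p,q)$-extension domain.
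\item There is a bounded linear extension operator from $W^{1,p}(\boz)$ to $W^{1,q}(\rr^2)$.
\item $\liminf_{t\to1^-}\cW_{p,q}(\boz_t)<\fz$.
\end{enumerate}
For a Jordan domain, they are equivalent to $|\partial\boz|=0$ and $\cW_{p,q}(\boz)<\fz$.
\end{cor}

Inequality \eqref{eq:hardy} can be interpolated and dualized. This gives our last result, whose second part extends the duality theorem of \cite{KRZ1} to $q<p$.

\begin{cor}\label{cor:convex}
Let $\boz\subset\rr^2$ be a bounded simply connected domain. The set of points $(1/p,1/q)$ with $1<q\leq p<\fz$ and $e_{p,q}(\boz)<\fz$ is convex. Suppose further that $\boz$ is Jordan, and let $\boz'$ be the image of $\boz^*\cup\{\fz\}$ under $z\mapsto1/(z-\varphi(0))$. Then, for these exponents, $e_{p,q}(\boz)<\fz$ if and only if $e_{q',p'}(\boz')<\fz$.
\end{cor}

The main difficulty is the necessity of \eqref{eq:hardy}. An extension operator controls differences of boundary values, and these may cancel, whereas \eqref{eq:hardy} has only positive terms. We show that the extension property bounds a matrix of signed linking numbers between crosscuts of $\boz$ and crosscuts of $\boz^*$. The layers \eqref{eq:layers} divide the linked pairs into blocks in which all these numbers have the same sign. In each block the inequality is a Hardy inequality on a tree, whose norm can be computed.

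Several ingredients are borrowed. Our operator is a discrete form of the Beurling--Ahlfors extension \cite{BA} of the conformal welding, used in the way that Jones \cite{J} uses reflected cubes. Sums such as those in \eqref{eq:W} are Wolff energies, which characterize trace and tree inequalities for $q<p$ by \cite{COV,A}. The layers are modelled on the distance layers in overlap graphs of intervals \cite{G}. Approximation by the domains $\boz_t$ is used for $q=p$ in \cite{KRZ1}.

The paper is organized as follows. Section 2 collects the preliminaries, including the decomposition into blocks. In Section 3 we derive the bound on linking numbers. Theorems \ref{thm:main} and \ref{thm:hardy} are proved in Section 4, and Theorem \ref{thm:simply} and the corollaries in Section 5. Section 6 contains comments and open problems.

\section{Preliminaries}

\subsection{Definitions and notation}

Until Section 5, $\boz$ is a Jordan domain, except in Lemma \ref{lem:conf}. The letter $C$ denotes a constant that depends at most on $p$ and $q$, unless we indicate otherwise. Inner and outer cells are regarded as different objects even if they coincide as arcs. The \emph{side} of a cell is $\boz$ or $\boz^*$, according to its type. The measure of an arc \emph{on the side of $X$} is its $\omega$-measure or its $\omega^*$-measure, respectively. For $x,x'\in\Gamma$, we let $(x,x')$ be the positively oriented open arc from $x$ to $x'$.

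Set $B_X=B(z_X,\ell_X/2)$. By the Koebe distortion theorem, these disks have bounded overlap. Moreover, if $X$ and $X'$ have the same type, $X'\subset\lambda X$ and $s(X')\geq s(X)/\lambda$, then $z_X$ and $z_{X'}$ are at bounded hyperbolic distance and $\ell_X$ is comparable to $\ell_{X'}$. The bounds depend only on $\lambda$. We also have $\ell_X\leq C\diam\Gamma$.

For numbers $a=(a_i)$ attached to cells $X_i$, we write
$$[a]_t=\Big(\sum_i\ell_{X_i}^{2-t}|a_i|^t\Big)^{1/t}.$$
By duality, \eqref{eq:hardy} is equivalent to
\begin{equation}\label{eq:bilinear}
\sum_{I\sim J}a_Ib_J\leq H[a]_p[b]_{q'}\qquad\text{for all }a_I,b_J\geq0.
\end{equation}
If $a_I=m(I)g_I$ and $b_J=m(J)h_J$, then
\begin{equation}\label{eq:subst}
[a]_p^p=\sum_Im(I)g_I^p\qquad\text{and}\qquad[b]_{q'}^{q'}=\sum_Jm(J)h_J^{q'}.
\end{equation}

Suppose that $1\leq t<\fz$, $K\geq1$, and that each cell occurs at most $100$ times among the $X_i$. Bojarski's lemma \cite{B} and the bounded overlap of the disks $B_X$ give
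\begin{equation}\label{eq:boj}
\Big\|\sum_i\frac{|a_i|}{\ell_{X_i}}\chi_{B(z_{X_i},K\ell_{X_i})}\Big\|_{L^t(\rr^2)}\leq C(t,K)[a]_t.
\end{equation}

\subsection{Conformal maps}

We need two classical distortion estimates.

\begin{lem}\label{lem:conf}
Let $f$ be either a conformal map of $\DD$ onto a bounded domain $G$, or the map $\varphi^*$ onto $G=\boz^*$. Let $\zeta$ be a point in the domain of $f$ with $h=\dist(\zeta,\TT)\leq1/2$. Set $\ell=\dist(f(\zeta),\partial G)$ and let $K\geq1$.
\begin{enumerate}
\item Let $A\subset\TT\cap B(\zeta,Kh)$ be an arc of length at least $h/K$. Then some curve $\alpha$ joins $\zeta$ to a point $\xi\in A$ so that $f(\alpha)$ has length at most $C(K)\ell$ and
$$|x-\xi|\leq C(K)\dist(x,\TT)\leq C(K)^2h\qquad\text{for all }x\in\alpha.$$
If $f$ is defined on $\DD$, then $\alpha$ may be taken to be a hyperbolic geodesic.
\item For each $\kappa>0$ there is $\eta=\eta(K,\kappa)>0$ with the following property. If $E\subset G$ is path connected, $\diam E\leq\eta\ell$, and $f^{-1}(E)$ meets $B(\zeta,Kh)$, then $\diam f^{-1}(E)\leq\kappa h$.
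\end{enumerate}
\end{lem}

\begin{proof}
For the disk, (1) is \cite[Corollary 4.18]{P}: an arc whose harmonic measure at $\zeta$ is at least $c$ can be reached from $\zeta$ by a geodesic whose image has length at most $C(c)\ell$. For $\varphi^*$, shorten $A$ to have length $h/K$. Apply the same result to the middle third of $A$, in the bounded lens between $A$ and the circle orthogonal to $\TT$ through its endpoints. The center of the lens is at bounded hyperbolic distance from $\zeta$, and so the Koebe theorem gives (1).

For (2), take $\eta<1/8$. There is a disk $D\subset B(f(\zeta),\ell/2)$ of radius $\ell/8$ with $\dist(D,E)\geq\ell/8$. The curves that join $D$ to $E$ have modulus at most $2\pi/\log(1/(8\eta))$. The set $f^{-1}(D)$ has diameter comparable to $h$ and lies within distance $Ch$ of $\zeta$. If $\diam f^{-1}(E)>\kappa h$, then the Loewner property of the disk, or of its exterior, bounds the same modulus from below by a positive constant $c(K,\kappa)$. This is impossible for small $\eta$.
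\end{proof}

\subsection{Hardy inequalities on trees}

The next lemma is a known form of Wolff's inequality; compare \cite{COV,A}. We include the short proof.

\begin{lem}\label{lem:wolff}
Let $1<q<p<\fz$. Let $\mathcal X$ and $\mathcal Y$ be finite sets with positive weights $m$, and let $\cR\subset\mathcal X\times\mathcal Y$. Put
$$\nu(Y)=\sum_{X:(X,Y)\in\cR}m(X),\qquad W(X)=\sum_{Y:(X,Y)\in\cR}m(Y)\nu(Y)^{p'-1},$$
and $\mathcal S=\sum_Xm(X)W(X)^{r/p'}$. Let $T:\ell^p(\mathcal Y,m)\to\ell^q(\mathcal X,m)$ be given by
$$Tg(X)=\sum_{Y:(X,Y)\in\cR}m(Y)g_Y.$$
\begin{enumerate}
\item We always have $\|T\|\leq\mathcal S^{1/r}$.
\item Suppose that $\mathcal Y$ is partially ordered and that, for each $X$, the set $\{Y:(X,Y)\in\cR\}$ is an upward closed chain. Then $\mathcal S^{1/r}\leq\frac{p-1}{p-q}\|T\|$.
\end{enumerate}
\end{lem}

\begin{proof}
We may discard those $Y$ with $\nu(Y)=0$. Let $g\geq0$. By the H\"older inequality, $Tg\leq W^{1/p'}G^{1/p}$, where
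$$G(X)=\sum_{Y:(X,Y)\in\cR}\frac{m(Y)g_Y^p}{\nu(Y)}.$$
Since $\sum_Xm(X)G(X)=\|g\|_p^p$, a second application of the H\"older inequality gives (1).

For (2), set $W_Y=\sum_{Y'\geq Y}m(Y')\nu(Y')^{p'-1}$ and $\alpha=(q-1)/(p-q)$. Then
$$(\alpha+1)q=\alpha p+1=r/p'.$$
We test with $g_Y=\nu(Y)^{p'-1}W_Y^\alpha$. Along the chain of $X$, the numbers $W_Y$ increase to $W(X)$, with increments $m(Y)\nu(Y)^{p'-1}$. Hence
$$Tg(X)\geq\int_0^{W(X)}t^\alpha\,dt=\frac{W(X)^{\alpha+1}}{\alpha+1},$$
while
$$\|g\|_p^p=\sum_Xm(X)\sum_{Y:(X,Y)\in\cR}m(Y)\nu(Y)^{p'-1}W_Y^{\alpha p}\leq\mathcal S.$$
Thus $\mathcal S^{1/q}\leq(\alpha+1)\|T\|\mathcal S^{1/p}$.
\end{proof}

\subsection{Layers and blocks}

Two facts are immediate from the definition of $\cL_k$, for every $k\geq-1$. First, $\cL_k$ contains all the cells of its type with size at least $1/M$. Second, for cells of the same type,
\begin{equation}\label{eq:closed}
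Y\in\cL_k\ \text{ and }\ MY\subset MY'\quad\text{imply}\quad Y'\in\cL_k.
\end{equation}
In particular, the ancestors of a cell in $\cL_k$ belong to $\cL_k$.

\begin{lem}\label{lem:layers}
Let $k\geq0$ and $X\in\cL_k$.
\begin{enumerate}
\item If $X'$ has the type of $X$ and $100X\subset MX'$, then $X'\in\cL_{k+2}$. In particular, $\cL_k\subset\cL_{k+2}$, and $N$ is finite for every cell.
\item If $Y$ has the opposite type and $X\subset25Y$, then $Y\in\cL_{k+3}$.
\item Let $P\notin\cL_{k-1}$ have the opposite type. Then there is an arc in $(M+2)X$ that is disjoint from $27P$ and has measure $s(X)$ on the side of $X$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $t$ be the measure of $100X$ on the opposite side. Let $Y$ be the cell of the opposite type that contains the midpoint of $100X$ for that measure and satisfies $t/400<s(Y)\leq t/200$. Then
$$100Y\subset100X\subset MY.$$
The second inclusion gives $Y\in\cL_{k+1}$. The first gives $100Y\subset MX'$, and so $X'\in\cL_{k+2}$. This applies when $X'$ is $X$ or a child of $X$, which proves the last two claims.

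(2) Let $X'$ be the descendant of $X$ of size $s(X)/128$ that contains the midpoint of $X$. Then $100X\subset MX'$ and $100X'\subset X$. By (1), $X'\in\cL_{k+2}$. Since $100X'\subset25Y\subset MY$, we get $Y\in\cL_{k+3}$.

(3) We have $s(P)<1/M$. Hence the arc $Z=\Gamma\setminus27P$ contains one of the thirds, and it has measure at least $1/3\geq s(X)$ on both sides. It therefore suffices to show that $Z$ meets $MX$. If $k=0$, then $MX=\Gamma$. If $k\geq1$, then $MX\supset100Y$ for some $Y\in\cL_{k-1}$. If we had $100Y\subset27P$, then $MY\subset MP$, and \eqref{eq:closed} would give $P\in\cL_{k-1}$.
\end{proof}

\begin{defn}
A \emph{block} is a pair $\beta=(k,P)$, where $k\geq0$ and $P$ is maximal among the cells that have the type of $\cL_{k-1}$ but do not belong to $\cL_{k-1}$. Its \emph{columns} are the cells $Y\subset P$ with $N(Y)=k+1$. Its \emph{rows} are the cells $X\subset25P$ with $N(X)\in\{k-2,k\}$.
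\end{defn}

Thus the columns have the type of $P$, and the rows have the opposite type and belong to $\cL_k$.

\begin{lem}\label{lem:blocks}
\begin{enumerate}
\item Each cell is a column of at most one block and a row of at most $100$ blocks.
\item Let $X\to Y$. Then either $X\in\cL_0$ and $Y\in\cL_{-1}$, or $Y$ is a column and $X$ is a row of the same block.
\item The columns of a block can be divided into $25$ classes so that, within each class, the arcs $25Y$ are pairwise nested or disjoint.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The claim on columns is clear. Let $(k,P)$ and $(k,P')$ be blocks such that $25P$ meets $25P'$. Suppose that $s(P')\leq s(P)/4$. The parent $\hat P'$ of $P'$ belongs to $\cL_{k-1}$ and satisfies $M\hat P'\subset MP$. By \eqref{eq:closed}, $P\in\cL_{k-1}$, a contradiction. Hence, for fixed $k$, the cells $P$ with $X\subset25P$ have at most two different sizes, and there are at most $50$ of them. Only two values of $k$ are possible for a given row.

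(2) Put $k=N(Y)-1$. By Lemma \ref{lem:layers}(2) and parity, $N(X)\in\{k-2,k\}$. If $Y\in\cL_{k-1}$, then the minimality of $N(Y)$ forces $k=0$, and we are in the first case. Otherwise $Y\subset P$ for some block $(k,P)$, and $X\subset25Y\subset25P$.

(3) This is the usual splitting into shifted dyadic lattices \cite{LN}. Use the measure on the side of $P$ to identify $27P$ with an interval, so that $P=[0,1)$. Each arc $25Y$ has the form $[j2^{-n},(j+25)2^{-n})$. Assign $Y$ to the unique class $c$ modulo $25$ with $j\equiv2^nc$. In a fixed class, the intervals of this form with a given $n$ tile the line, and each of them is the union of two intervals of the next generation.
\end{proof}

\section{Random crosscuts}

In this section, we turn the extension property into a bound on linking numbers. We call an arc \emph{admissible} for a cell $X$ if it is contained in $2MX$ and its measure on the side of $X$ is at least $s(X)/(2M)$.

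\begin{lem}\label{lem:cross}
Let $X$ be a cell with side $G$, and let $A$ and $A'$ be disjoint admissible arcs. Then there is a random rectifiable curve $\gamma\subset B(z_X,C\ell_X)$ that starts in $A$, ends in $A'$, lies otherwise in $G$, and has the following properties.
\begin{enumerate}
\item For every Borel function $g\geq0$,
$$\Ex\int_\gamma g\,ds\leq\frac{C}{\ell_X}\int_{B(z_X,C\ell_X)}g\,dx.$$
\item The curve meets a given line segment $S$ with probability at most $C\diam(S)/\ell_X$.
\item Almost surely, its endpoints avoid any given set of $\mathcal H^1$-measure zero.
\end{enumerate}
\end{lem}

\begin{proof}
Put $\delta=\eta_0\ell_X$, where $\eta_0$ is a small absolute constant. Let $v$ be uniformly distributed in $B(0,\delta/4)$. We construct a random curve from $z_X+v$ to $A$.

Apply Lemma \ref{lem:conf}(1) to the middle third of the preimage of $A$. We obtain a curve of length at most $C\ell_X$ from $z_X$ to the middle third of $A$. Let $\sigma$ be its initial part, up to the first point $z'$ with $\dist(z',\Gamma)=\delta$. Choose $w\in\Gamma$ with $|w-z'|=\delta$. Our curve first follows $\sigma+v$, which lies in $G$. From $z'+v$ it follows the circle centered at $w$, counterclockwise, until it first meets $\Gamma$. The circle does meet $\Gamma$, since $w\in\Gamma$ and $\diam\Gamma>3\delta$ for small $\eta_0$.

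We check that the endpoint lies in $A$. The circular arc and the segments from $z'$ to $w$ and to $z'+v$, with the endpoints on $\Gamma$ removed, form a path connected set $E\subset G$ with $\diam E\leq3\delta$. Let $\kappa>0$. If $\eta_0$ is small, then Lemma \ref{lem:conf}(2) shows that the preimage of $E$ has diameter at most $\kappa s(X)$. This preimage accumulates at $\TT$. By the inequality in Lemma \ref{lem:conf}(1), it lies within distance $C\kappa s(X)$ of the middle third of the preimage of $A$. A small absolute $\kappa$ gives the claim.

Construct a curve from $z_X+v$ to $A'$ in the same way, with the same $v$, and join the two curves. It remains to verify (1)--(3) for each piece.

For the translated piece,
$$\Ex\int_{\sigma+v}g\,ds\leq\frac{C\ell_X}{\delta^2}\int_{B(z_X,C\ell_X)}g\,dx.$$
Moreover, $\sigma+v$ meets $S$ only if $v\in S-\sigma$, and this set has area at most $C\ell_X\diam S$. For the circular piece, the radius $|z'+v-w|$ has a probability density bounded by $C/\delta$. This gives (1) by polar coordinates. It also gives (2) and (3), because $x\mapsto|x-w|$ is $1$-Lipschitz.
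\end{proof}

We call $\gamma$ a \emph{random crosscut} of $X$ from $A$ to $A'$. The inner crosscuts will produce test functions, and the outer ones will measure their extensions.

\begin{lem}\label{lem:test}
Let $\gamma$ be a random crosscut of an inner cell $I$, with endpoints $x$ and $x'$. There is a function $u\in C(\overline\boz)$, locally Lipschitz in $\boz$, such that
$$|\nabla u|\leq\frac{C}{\ell_I}\chi_{B(z_I,C\ell_I)}\qquad\text{and}\qquad u(y)=\Ex\,\chi_{(x,x')}(y)\quad\text{for all }y\in\Gamma.$$
\end{lem}

\begin{proof}
Let $D_\gamma$ be the component of $\boz\setminus\gamma$ that borders on the arc $(x,x')$. The arc $(x',x)$ borders on a different component, because $\gamma$ contains a crosscut from $x$ to $x'$. Define $u(z)=\Ex\,\chi_{D_\gamma}(z)$ for $z\in\boz$.

If $[z,z']\subset\boz$, then $|u(z)-u(z')|$ is at most the probability that $\gamma$ meets $[z,z']$. Thus the gradient bound follows from Lemma \ref{lem:cross}(2). If $z\to y\in\Gamma$ and $y\notin\{x,x'\}$, then $\chi_{D_\gamma}(z)\to\chi_{(x,x')}(y)$. Lemma \ref{lem:cross}(3) and dominated convergence give the boundary values, and hence also the continuity on $\overline\boz$.
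\end{proof}

\begin{lem}\label{lem:trace}
Let $F\in W^{1,1}_{\rm loc}(\rr^2)$ agree in $\boz$ with a function $u\in C(\overline\boz)$. Let $y$ and $y'$ be the endpoints of a random crosscut of an outer cell $J$. Then
$$\Ex|u(y)-u(y')|\leq\frac{C}{\ell_J}\int_{B(z_J,C\ell_J)}|\nabla F|\,dx.$$
\end{lem}

\begin{proof}
For $\mathcal H^1$-almost every $z\in\rr^2$, the function $F$ has a Lebesgue value $F^*(z)$ and
$$\frac1\rho\int_{B(z,\rho)}|\nabla F|\,dx\to0\qquad\text{as }\rho\to0;$$
see \cite{EG}. Let $z\in\Gamma$ be such a point. By the Fubini theorem, there are arbitrarily small circles around $z$ on which $F$ is absolutely continuous, has variation $o(1)$ and has mean value $F^*(z)+o(1)$. We may also require that $F=u$ almost everywhere on the part of the circle in $\boz$. This part is nonempty because $\boz$ is connected. Hence $F^*(z)=u(z)$.

The mollifications $F_k$ of $F$ satisfy $|F_k(y)-F_k(y')|\leq\int_\gamma|\nabla F_k|\,ds$. By Lemma \ref{lem:cross}(3) and the above, $F_k(y)\to u(y)$ and $F_k(y')\to u(y')$ almost surely. The claim follows from Lemma \ref{lem:cross}(1) and the Fatou lemma.
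\end{proof}

Take an inner and an outer random crosscut, independent of each other, with endpoints $x,x'$ and $y,y'$. Almost surely the four points are distinct. We define the \emph{linking number} of the two crosscuts by
\begin{equation}\label{eq:L}
L=\Ex\big(\chi_{(x,x')}(y)-\chi_{(x,x')}(y')\big)=-\Ex\big(\chi_{(y,y')}(x)-\chi_{(y,y')}(x')\big).
\end{equation}
The second equality holds pointwise, as one sees from the cyclic order of the four points.

\begin{prop}\label{prop:link}
Let $1<q\leq p<\fz$ and $e_{p,q}(\boz)<\fz$. Let $(I_i)$ and $(J_j)$ be finite families of inner and outer cells in which no cell occurs more than $100$ times. Equip each member with a random crosscut, and let $L_{ij}$ be the linking numbers. Then, for all real $a_i$ and $b_j$,
$$\Big|\sum_{i,j}a_ib_jL_{ij}\Big|\leq Ce_{p,q}(\boz)[a]_p[b]_{q'}.$$
\end{prop}

\begin{proof}
Let $u_i$ be given by Lemma \ref{lem:test}, and put $u=\sum_ia_iu_i$. By \eqref{eq:boj}, $\|\nabla u\|_{L^p(\boz)}\leq C[a]_p$. Hence $u$ has an extension $F$ with $\|\nabla F\|_{L^q(\rr^2)}\leq Ce_{p,q}(\boz)[a]_p$. If $y_j$ and $y_j'$ are the endpoints of the crosscut of $J_j$, then
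$$\sum_ia_iL_{ij}=\Ex\big(u(y_j)-u(y_j')\big).$$
By Lemma \ref{lem:trace},
$$\Big|\sum_{i,j}a_ib_jL_{ij}\Big|\leq C\int_{\rr^2}|\nabla F|\sum_j\frac{|b_j|}{\ell_{J_j}}\chi_{B(z_{J_j},C\ell_{J_j})}\,dx.$$
We conclude by the H\"older inequality and \eqref{eq:boj} with $t=q'<\fz$.
\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:hardy}}

We abbreviate $e=e_{p,q}(\boz)$, $H=H_{p,q}(\boz)$ and $\cW=\cW_{p,q}(\boz)$.

\subsection{The extension operator}

Every outer cell $J$ lies in one of the thirds, and so $\omega(J)\leq1/3$. Let $R(J)$ be the smallest inner cell that contains the initial point of $J$ and has size at least $\omega(J)$. Then $s(R(J))<2\omega(J)$. We call two outer cells \emph{neighbors} if their closures meet and their sizes differ by a factor of at most two.

The sets
$$\{\varphi^*(\rho e^{i\vartheta}):\ \varphi^*(e^{i\vartheta})\in J,\ s(J)\leq\rho-1\leq2s(J)\}$$
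cover $\varphi^*(\{1<|\zeta|\leq5/3\})$. We add the rest of $\boz^*$ to the set of one of the thirds. Choose a smooth partition of unity $\{\psi_J\}$ on $\boz^*$, subordinate to slight enlargements of these sets. We can arrange that the supports of $\psi_J$ and $\psi_{J'}$ meet only if $J$ and $J'$ are neighbors, that $|\nabla\psi_J|\leq C/\ell_J$, and that $\nabla\psi_J$ vanishes outside a set of area at most $C\ell_J^2$.

Let $u_I$ denote the mean value of $u$ over $B_I$. We define
\begin{equation}\label{eq:E}
Eu=u\quad\text{in }\boz,\qquad Eu=\sum_Ju_{R(J)}\psi_J\quad\text{in }\boz^*.
\end{equation}

\begin{prop}\label{prop:suff}
Let $1<q\leq p<\fz$. If $|\Gamma|=0$ and $H<\fz$, then $Eu\in L^{1,q}(\rr^2)$ for every $u\in L^{1,p}(\boz)$, and
$$\|\nabla Eu\|_{L^q(\rr^2)}\leq\big(|\boz|^{1/r}+CH\big)\|\nabla u\|_{L^p(\boz)}.$$
\end{prop}

\begin{proof}
For an inner cell $I$, let $a_I$ be the maximum of $|u_{I_1}-u_{I_2}|$ over the inner cells $I_1,I_2\subset25I$ of size at least $s(I)$. By the Poincar\'e inequality along chains of Whitney disks,
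$$a_I^p\leq C\ell_I^{p-2}\int_{U_I}|\nabla u|^p\,dx,$$
where $U_I$ is a hyperbolic disk of fixed radius around $z_I$. These disks have bounded overlap, and so $[a]_p\leq C\|\nabla u\|_{L^p(\boz)}$.

We claim that, for neighbors $J$ and $J'$,
\begin{equation}\label{eq:chain}
|u_{R(J)}-u_{R(J')}|\leq\sum_{I:\,I\sim J}a_I+\sum_{I:\,I\sim J'}a_I.
\end{equation}
The arc $Z=J\cup J'$ lies in $5J\cap5J'$. Put $t=\omega(Z)$. Consider the chain formed by $R(J)$ and its ancestors of size less than $2t$, and the similar chain for $J'$. The two chains end in cells of the same size, and this size is either at least $t$ or equal to $1/3$. Both final cells meet $Z$, so they are equal or adjacent. We pass from $R(J)$ to $R(J')$ by going up the first chain, across, and down the second.

Let $I$ belong to the chain of $J$. Then $J\subset3I$. Moreover, $Z\cap3I$ contains an arc of $\omega$-measure at least $\min\{s(I),t\}>s(I)/2$. Hence it contains an inner cell $I'$ of size $s(I)/4$. We have
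$$I'\subset Z\subset25J\qquad\text{and}\qquad J\subset3I\subset25I',$$
so that $I'\sim J$. The parent of $I$ and the adjacent cells of the same size lie in $3I$. Therefore the step from $I$ to any one of them changes the mean value by at most $a_{I'}$. Different cells of the chain give different cells $I'$. The chain of $J'$ is treated in the same way, and \eqref{eq:chain} follows.

Since $\sum_J\nabla\psi_J=0$, inequalities \eqref{eq:chain} and \eqref{eq:hardy} give
\begin{equation}\label{eq:outer}
\int_{\boz^*}|\nabla Eu|^q\,dx\leq C\sum_J\ell_J^{2-q}\Big(\sum_{I:\,I\sim J}a_I\Big)^q\leq CH^q\|\nabla u\|_{L^p(\boz)}^q.
\end{equation}

It remains to show that $Eu$ is a Sobolev function across $\Gamma$. Suppose first that $u\in C^\fz(\rr^2)$. If the cells $J$ shrink to $y\in\Gamma$, then so do the disks $B_{R(J)}$. Hence $G=(Eu-u)\chi_{\boz^*}$ is continuous in $\rr^2$. Its truncations $(|G|-\varepsilon)_+\operatorname{sgn}G$ vanish near $\Gamma$, and their gradients are dominated by $|\nabla G|\chi_{\boz^*}$. By \eqref{eq:outer}, it follows that $G\in W^{1,q}_{\rm loc}(\rr^2)$. Since $|\Gamma|=0$, we have $Eu=u+G$ almost everywhere. The asserted estimate follows from \eqref{eq:outer} and the H\"older inequality in $\boz$.

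By a theorem of Lewis \cite{L}, $C^\fz(\rr^2)$ is dense in $W^{1,p}(\boz)$ for every Jordan domain and $1<p<\fz$. After truncation, we can therefore approximate any $u\in L^{1,p}(\boz)$ by functions $u_k\in C^\fz(\rr^2)$, with $u_k\to u$ in $L^1_{\rm loc}(\boz)$ and $\nabla u_k\to\nabla u$ in $L^p(\boz)$. Then $(\nabla Eu_k)$ is a Cauchy sequence in $L^q(\rr^2)$, and $Eu_k\to Eu$ in $L^1_{\rm loc}(\boz\cup\boz^*)$. This proves the claim for $u$.
\end{proof}

\subsection{The block inequality}

We now remove the cancellation from Proposition \ref{prop:link}. Let $\cR_{\rm in}$ be the set of triples $(\beta,X,Y)$ such that $\beta$ is a block, $X$ is a row of $\beta$, $Y$ is an inner column of $\beta$, and $X\subset25Y$. Define $\cR_{\rm out}$ in the same way with outer columns.

\begin{prop}\label{prop:block}
Let $1<q\leq p<\fz$ and $e<\fz$. Let $c_{\beta,X}\geq0$ and $d_Y\geq0$ be attached to the rows and to the columns of the blocks. Then
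\begin{equation}\label{eq:block}
\sum_{\cR_{\rm in}}c_{\beta,X}d_Y\leq Ce[d]_p[c]_{q'}\qquad\text{and}\qquad\sum_{\cR_{\rm out}}c_{\beta,X}d_Y\leq Ce[c]_p[d]_{q'}.
\end{equation}
Moreover,
\begin{equation}\label{eq:top}
m(I)^{1/p'}m(J)^{1/q}\leq Ce\qquad\text{for all }I\in\cL_0,\ J\in\cL_{-1}.
\end{equation}
\end{prop}

\begin{proof}
We may assume that only finitely many coefficients are non-zero, and we consider only the blocks whose columns have one fixed type.

Let $\beta=(k,P)$ be such a block. For a column $Y$, the set $27Y\setminus25Y$ consists of two admissible arcs. We equip $Y$ with a random crosscut from the one that precedes $25Y$ to the one that follows it. The arc $\Lambda_Y$ from its initial point to its terminal point satisfies
$$25Y\subset\overline{\Lambda_Y}\subset\overline{27P}.$$
We equip a row $X$ of $\beta$ with a random crosscut from $X$ to the arc given by Lemma \ref{lem:layers}(3). Both arcs are admissible, and they are disjoint because $X\subset25P$. Almost surely, the terminal point of this crosscut lies outside $\Lambda_Y$ for every column $Y$ of $\beta$.

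By \eqref{eq:L}, the linking number of a row $X$ and a column $Y$ of the same block is therefore $\pm P_{\beta,X,Y}$, where $P_{\beta,X,Y}$ is the probability that the initial point of the crosscut of $X$ lies in $\Lambda_Y$. The sign is $+$ for inner columns and $-$ for outer columns. We always have $P_{\beta,X,Y}\geq0$, and $P_{\beta,X,Y}=1$ if $X\subset25Y$.

Choose independent random signs $\varepsilon_\beta$, one for each block. Apply Proposition \ref{prop:link} with the coefficients $\varepsilon_\beta c_{\beta,X}$ for the rows of $\beta$ and $\varepsilon_\beta d_Y$ for its columns. This is allowed by Lemma \ref{lem:blocks}(1). When we average over the signs, the terms that couple different blocks disappear. What remains is
$$\pm\sum_\beta\sum_{X,Y}c_{\beta,X}d_YP_{\beta,X,Y},$$
and \eqref{eq:block} follows.

For \eqref{eq:top}, note that at most $2M$ outer cells are maximal outside $\cL_{-1}$. One of them, say $P$, has $\omega(P)\geq1/(2M)$. Let $I_0$ be one of the thirds, regarded as an inner cell. Equip $I_0$ with a random crosscut from $P$ to a third disjoint from $27P$, and equip $P$ with a crosscut as for the columns above. The linking number is $-1$. Proposition \ref{prop:link} gives
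$$1\leq Ce\,\ell_{I_0}^{(2-p)/p}\ell_P^{(2-q')/q'}=Ce\,m(I_0)^{-1/p'}m(P)^{-1/q}.$$
Finally, $\ell_I$ is comparable to $\ell_{I_0}$ for $I\in\cL_0$, and $\ell_J$ is comparable to $\ell_P$ for $J\in\cL_{-1}$.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:hardy} and \ref{thm:main}}

\begin{proof}[Proof of Theorem \ref{thm:hardy}]
Proposition \ref{prop:suff} gives the sufficiency, the upper bound and the linear operator. Conversely, suppose that $e<\fz$. Then $\boz$ is a Sobolev $(p,q)$-extension domain. Hence $|\Gamma|=0$, by \cite[Theorem 1.5]{KUZ} if $q<p$ and by \cite{HKT} if $q=p$. Testing with a coordinate function shows that $|\boz|^{1/r}\leq e$.

Each linked pair has a direction. By Lemma \ref{lem:blocks}(2), it either occurs in $\cR_{\rm in}\cup\cR_{\rm out}$ or is one of the boundedly many pairs in $\cL_0\times\cL_{-1}$. Given $a_I,b_J\geq0$, attach to each row and each column the number $a_I$ or $b_J$ of its cell. By Lemma \ref{lem:blocks}(1), this increases $[a]_p$ and $[b]_{q'}$ at most by a constant factor. Now \eqref{eq:block} and \eqref{eq:top} give \eqref{eq:bilinear} with the constant $Ce$. Thus $H\leq Ce$.
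\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorem \ref{thm:hardy}, it suffices to prove that $H\leq2\cW^{1/r}$, and that $\cW\leq Ce^r$ when $e<\fz$. We apply Lemma \ref{lem:wolff} to finite subfamilies and pass to the limit by monotone convergence.

Split the sum in \eqref{eq:bilinear} according to the direction of the links, and substitute as in \eqref{eq:subst}. To the links $J\to I$ we apply Lemma \ref{lem:wolff}(1) with the exponents $(p,q)$. To the links $I\to J$ we apply it with $(q',p')$, which gives the same $r$. The two resulting sums $\mathcal S$ are the two terms of \eqref{eq:W}. Hence $H\leq2\cW^{1/r}$.

Suppose now that $e<\fz$. In each block, number the classes of Lemma \ref{lem:blocks}(3) from $1$ to $25$, and fix a number $n$. Let $\mathcal Y$ consist of the inner columns of class $n$ in all the blocks. We set $Y\leq Y'$ if the two columns belong to the same block and $25Y\subset25Y'$. Let $\mathcal X$ consist of the pairs $(\beta,J)$, where $J$ is an outer row of $\beta$, and give such a pair the weight $m(J)$. The relation between $\mathcal X$ and $\mathcal Y$ is $\cR_{\rm in}$.

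The columns related to a given $(\beta,J)$ form an upward closed chain. By \eqref{eq:block} and \eqref{eq:subst}, the operator $T$ of Lemma \ref{lem:wolff} has norm at most $Ce$. Hence the corresponding functions $W=W_n$ satisfy
\begin{equation}\label{eq:Wn}
\sum_{(\beta,J)}m(J)W_n(\beta,J)^{r/p'}\leq Ce^r.
\end{equation}
By Lemma \ref{lem:blocks}(2), every link $J\to I$ occurs in $\cR_{\rm in}$. Consequently $\mu(I)\leq\nu(I)$ for every inner column $I$, and
$$\sum_{I:\,J\to I}m(I)\mu(I)^{p'-1}\leq\sum_{n=1}^{25}\ \sum_{\beta:\,J\text{ is a row of }\beta}W_n(\beta,J).$$
The sum on the right has at most $2500$ terms. Thus \eqref{eq:Wn} bounds the first term of \eqref{eq:W} by $Ce^r$.

The same argument, with $\cR_{\rm out}$ and the exponents $(q',p')$, bounds the part of the second term that comes from the cells $J\notin\cL_{-1}$. If $I\to J$ and $J\in\cL_{-1}$, then $I\in\cL_0$. These boundedly many links contribute at most
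$$C\max_{I\in\cL_0,\,J\in\cL_{-1}}m(I)\big(m(J)m(I)^{q-1}\big)^{r/q}=C\max_{I\in\cL_0,\,J\in\cL_{-1}}\big(m(I)^{1/p'}m(J)^{1/q}\big)^r,$$
which is at most $Ce^r$ by \eqref{eq:top}.
\end{proof}

\section{Proofs of Theorem \ref{thm:simply} and Corollaries \ref{cor:sob} and \ref{cor:convex}}

In this section, $\boz$ is bounded and simply connected, $f:\DD\to\boz$ is conformal and $\boz_t=f(t\DD)$. We first extend functions from $\boz_t$ to $\boz$. This involves no loss in the exponent and no assumption on $\boz$.

\begin{lem}\label{lem:inner}
Let $1<p<\fz$ and $99/100<t<1$. Every $u\in L^{1,p}(\boz_t)$ has an extension $U\in L^{1,p}(\boz)$ with $\|\nabla U\|_{L^p(\boz)}\leq C\|\nabla u\|_{L^p(\boz_t)}$.
\end{lem}

\begin{proof}
Put $h=1-t$. Divide the ring $\{t<|\zeta|<1\}$ into congruent sectors $S_j$, numbered cyclically, with opening between $10h$ and $20h$. Let $\zeta_j$ be the midpoint of the inner side of $S_j$, and set $\ell_j=\dist(f(\zeta_j),\partial\boz)$. Let $S_j'$ be the sector of $\{t-h<|\zeta|<t\}$ with the same angles, and let $u_j$ be the mean value of $u\circ f$ over $S_j'$. By the Koebe theorem, $|f'|$ is comparable to $\ell_j/h$ on $S_j'\cup S_{j+1}'$ and on $S_j\cap\{|\zeta|<t+h/2\}$. The Poincar\'e inequality therefore gives
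\begin{equation}\label{eq:ring}
\sum_j\Big(\ell_j^{2-p}|u_{j+1}-u_j|^p+\ell_j^{-p}\int_{f(S_j')}|u-u_j|^p\,dx\Big)\leq C\int_{\boz_t}|\nabla u|^p\,dx.
\end{equation}

Apply Lemma \ref{lem:conf}(1) at $\zeta_j$ to the arc of length $h$ centered at $\zeta_j/t$. We obtain an arc in $S_j$ that joins its two circular sides, stays at distance at least $h$ from its radial sides, and has an image $\sigma_j$ of length at most $C\ell_j$. The arc $\sigma_j$ divides $f(S_j)$ into two parts. On the part next to $f(S_{j-1})$, set $g_j=0$. On the other part, set
$$g_j(z)=\min\Big\{1,\frac{d_\boz(z,\sigma_j)}{\eta\ell_j}\Big\},$$
where $d_\boz$ is the inner path distance of $\boz$. By Lemma \ref{lem:conf}(2), we can choose an absolute $\eta>0$ so that $g_j=1$ near the common side of $f(S_j)$ and $f(S_{j+1})$. Also, $|\nabla g_j|\leq C/\ell_j$, and $\nabla g_j$ vanishes outside a disk of radius $C\ell_j$. Hence the function
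$$V=u_j+(u_{j+1}-u_j)g_j\qquad\text{on }f(S_j)$$
is locally Lipschitz in $\boz\setminus\overline{\boz_t}$. By \eqref{eq:ring}, its gradient has $L^p$-norm at most $C\|\nabla u\|_{L^p(\boz_t)}$.

For $z=f(\rho e^{i\theta})$ with $t<\rho<1$, put
$$u^\sharp(z)=u\big(f((2t-\rho)e^{i\theta})\big),\qquad\chi(z)=\Big(1-\frac{2(\rho-t)}{h}\Big)_+.$$
Define $U=u$ in $\boz_t$ and $U=\chi u^\sharp+(1-\chi)V$ in $\boz\setminus\overline{\boz_t}$. On $f(S_j)\cap\{\chi>0\}$, the reflection that defines $u^\sharp$ is locally bi-Lipschitz with an absolute constant. On the same set,
$$|\nabla\chi|\leq C/\ell_j\qquad\text{and}\qquad|u^\sharp-V|\leq|u^\sharp-u_j|+|u_{j+1}-u_j|.$$
Thus $U\in L^{1,p}(\boz)$, and the estimate follows from \eqref{eq:ring}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:simply}]
By Lemma \ref{lem:inner}, $e_{p,q}(\boz_t)\leq Ce_{p,q}(\boz)$ for $t$ close to $1$.

Conversely, suppose that $e_{p,q}(\boz_t)$ stays bounded along a sequence $t\to1$, and let $u\in L^{1,p}(\boz)$. The restrictions $u|_{\boz_t}$ have extensions with gradients bounded in $L^q(\rr^2)$. These extensions agree with $u$ on a fixed disk, so they are bounded in $W^{1,q}_{\rm loc}(\rr^2)$. Since $q>1$, a subsequence converges weakly, and the limit extends $u$. Therefore
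\begin{equation}\label{eq:limit}
e_{p,q}(\boz)\leq\liminf_{t\to1^-}e_{p,q}(\boz_t)\leq\limsup_{t\to1^-}e_{p,q}(\boz_t)\leq Ce_{p,q}(\boz).
\end{equation}
Each $\boz_t$ is a Jordan domain with $|\partial\boz_t|=0$, and so both criteria follow from Theorems \ref{thm:main} and \ref{thm:hardy}.

Finally, let $E_t$ be the operator \eqref{eq:E} for $\boz_t$, and fix an ultrafilter on $(0,1)$ that converges to $1$. If $e_{p,q}(\boz)<\fz$ and $u\in L^{1,p}(\boz)$, then $E_t(u|_{\boz_t})$ converges weakly in $W^{1,q}_{\rm loc}(\rr^2)$ along the ultrafilter. The limit is a bounded linear extension of $u$. As a limit of distributions, it does not depend on $p$ or $q$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:sob}]
Assume (1). Since $p<q^*$, the Rellich--Kondrachov theorem on a disk containing $\boz$ shows that $W^{1,p}(\boz)$ embeds compactly into $L^p(\boz)$. Hence the $p$-Poincar\'e inequality holds in $\boz$, and $L^{1,p}(\boz)=W^{1,p}(\boz)$ by truncation. Extending $u$ minus its mean value, we get $e_{p,q}(\boz)<\fz$, as in \cite{KMZ}. Thus (3) holds by Theorem \ref{thm:simply}.

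Assume (3). Multiply the linear operator of Theorem \ref{thm:simply} by a smooth cut-off function that equals one on $\boz$. By the Poincar\'e inequality on a disk, the product is bounded from $W^{1,p}(\boz)$ to $W^{1,q}(\rr^2)$. This gives (2), which implies (1). The last claim follows from Theorem \ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:convex}]
Substitute $a_I=\ell_Ig_I$ in \eqref{eq:hardy}. Then $H_{p,q}$ is the norm of the fixed operator
$$g\longmapsto\Big(\ell_J^{-1}\sum_{I:\,I\sim J}\ell_Ig_I\Big)_J$$
from $\ell^p$ to $\ell^q$, where each cell $X$ has the mass $\ell_X^2$. By the Riesz--Thorin theorem, $\log H_{p,q}(\boz_t)$ is a convex function of $(1/p,1/q)$. The first claim follows from Theorem \ref{thm:hardy} and \eqref{eq:limit}.

For the second claim, let $\iota(z)=1/(z-\varphi(0))$. The maps $\iota(\varphi^*(1/\zeta))$ and $\iota(\varphi(1/\zeta))$ form a normalized pair for $\boz'$. Up to endpoints, the cells of $\boz'$ are the images of the cells of $\boz$, with the two types interchanged. The links are preserved. Since $\iota$ is bi-Lipschitz near $\Gamma$, the numbers $\ell_X$ change by factors that are bounded above and below in terms of $\boz$, and $|\Gamma|=0$ if and only if $|\iota(\Gamma)|=0$. Hence \eqref{eq:bilinear} for $\boz$ and $(p,q)$ is equivalent to \eqref{eq:bilinear} for $\boz'$ and $(q',p')$. The claim follows from Theorem \ref{thm:hardy}.
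\end{proof}

\section{Final comments}

The layers are needed only for necessity. Lemma \ref{lem:wolff}(1) applies to any relation, so the series \eqref{eq:W} bounds $H_{p,q}(\boz)^r$ for any choice of directions of the links. Theorem \ref{thm:main} shows that the choice made by \eqref{eq:layers} is the best one up to a constant, simultaneously for all $1<q<p<\fz$.

Taking a single outer cell or a single inner cell in \eqref{eq:bilinear} yields the necessary conditions
$$\ell_J^{2-q}\Big(\sum_{I:\,I\sim J}\ell_I^{2-p'}\Big)^{q/p'}\leq H^q\qquad\text{and}\qquad\ell_I^{2-p'}\Big(\sum_{J:\,J\sim I}\ell_J^{2-q}\Big)^{p'/q}\leq H^{p'}.$$
For $q=p$, these are the discrete analogues of the curve conditions in \cite{S} and \cite{KRZ1}, respectively.

Our results do not cover $q=1$. The proof of Proposition \ref{prop:suff} remains valid for $q=1<p$, but Proposition \ref{prop:link} uses $q'<\fz$.

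\begin{quest}
Let $1<p<\fz$ and let $\boz$ be a Jordan domain with $e_{p,1}(\boz)<\fz$. Is it true that $\sum_I\ell_I^{2-p'}\big(\sum_{J:\,J\sim I}\ell_J\big)^{p'}<\fz$?
\end{quest}

When $1<q<2$ and $p\geq q^*$, our criterion characterizes homogeneous extension, and it is sufficient for extension from $W^{1,p}(\boz)$. It is not claimed to be necessary for the latter, since the two properties can differ when $p>q^*$ \cite{KMZ}.

\begin{quest}
For $1<q<2$ and $p\geq q^*$, how should \eqref{eq:W} be modified in order to characterize the Jordan domains that are Sobolev $(p,q)$-extension domains?
\end{quest}

\end{document}
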